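\documentclass[leqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\Ss}{\mathcal S}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Stable Ulrich Bundles from Opposite Extensions]{Stable Ulrich Bundles on Enriques Surfaces from Opposite Extensions}
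\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Borisov and Nuer that an unnodal Enriques surface carries stable Ulrich bundles of every rank, with moduli of the expected dimension. Stability is obtained by comparing two extensions taken in opposite orders, with no count of parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A vector bundle on a smooth projective variety is called ACM if none of its twists has intermediate cohomology. The variety has \emph{wild representation type} if its indecomposable ACM bundles depend on arbitrarily many moduli. Wildness is often detected by the \emph{Ulrich} bundles of \cite{ES03}. On a surface with very ample divisor $H$, these are the bundles $\EE$ such that $\EE(-H)$ and $\EE(-2H)$ have no cohomology. They are ACM, and the definition shows that being Ulrich is preserved by extensions and is open in families.

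\medskip
Let $Y$ be an unnodal complex Enriques surface with a Fano polarization. Borisov and Nuer proved that $Y$ has stable Ulrich bundles of every rank $r$, moving in moduli spaces of dimension $c_1^2-19r^2+1$, and deduced that $Y$ is wild \cite[Theorem 3.2 and Corollary 3.4]{BN18}. The purpose of this note is to give a simpler proof. Casnati \cite{Cas17} has since derived wildness for all Enriques surfaces from a criterion of Faenzi and Pons-Llopis \cite{FPL21}, but the bundles of large rank obtained in that way are strictly semistable.

\medskip
To get stable bundles, Borisov and Nuer follow the method of Casanellas and Hartshorne \cite{CH12}, later versions of which appear in \cite{CFK23,Vac25}. One shows that a non-split extension of stable bundles is simple and places it in a modular family of simple bundles. One then argues that, if the general member were not stable, it would be an extension of the same kind. Finally one computes the dimension of the family of all such extensions, using the moduli spaces in lower rank, and finds that it is too small.

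\medskip
These steps can be omitted if one uses two extensions. On an Enriques surface $\chi(\FF,\GG)=\chi(\GG,\FF)$, so when this number is negative there are non-split extensions in both orders. If $\FF\oplus\GG$ is unobstructed, they lie in one irreducible family. A destabilizing subsheaf of the general member would specialize to each of them. It would then have the rank and first Chern class both of $\FF$ and of $\GG$, and it suffices to make these different.

\medskip
The idea that a sum of two stable bundles becomes stable when deformed in both off-diagonal directions is not new. It occurs in work on $T_X\oplus\OO_X$ for Calabi--Yau threefolds \cite{Huy95,WuY14}, and Li and Yau proved a general form of it by perturbing Hermitian--Yang--Mills metrics \cite[Theorem 2.1]{LY05}. We do not use these results, since the unobstructed case has the short algebraic proof just outlined. Our line bundles and Chern classes are those of \cite{BN18}, and two line bundles are also added alternately in \cite{CFK23}.

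\medskip
In Section \ref{sec: line} we write down two Ulrich line bundles and compute the Euler pairing.

\medskip
In Section \ref{sec: higher} we construct $\mu$-stable Ulrich bundles of every rank. They are smooth points of moduli components of dimension $c_1^2-19r^2+1$, and wildness follows. Apart from the description of the Fano polarization, only textbook facts are used up to this point.

\medskip
In Section \ref{sec: moduli} we show that the entire moduli space has this dimension. For the stable locus \cite{BN18} refers to \cite{Nue16}; we include a proof, following Kim \cite{Kim98}, and we also treat the strictly semistable locus.

\section{Two Ulrich line bundles}\label{sec: line}
Throughout, $Y$ is a complex Enriques surface which is unnodal, meaning that no curve on it is smooth and rational. We polarize it by a Fano polarization $H=\Delta$. This is a very ample class with
$$3\Delta=E_1+\dots+E_{10},\qquad E_i.E_j=1-\delta_{ij}$$
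in the even lattice $\Num(Y)$ of signature $(1,9)$, see \cite{CD89}. Thus $\Delta^2=10$ and $\Delta.E_i=3$. First Chern classes are taken in $\Num(Y)$. Choose divisors in the classes
$$A=2E_1+E_2+E_3+E_4,\qquad B=3\Delta-A,$$
so that $A^2=B^2=18$, $A.\Delta=B.\Delta=15$ and $A.B=27$.

\begin{Lem}\label{line bundles}
The line bundles $\OO(A)$ and $\OO(B)$ are Ulrich.
\end{Lem}
\begin{proof}
Let $D$ be one of $A-\Delta$, $A-2\Delta$, $B-\Delta$, $B-2\Delta$. Then $D^2=-2$, so $\chi(\OO(D))=0$. By adjunction and unnodality every irreducible curve on $Y$ has nonnegative square, and hence so does every effective divisor. Therefore neither $D$ nor $K_Y-D$ is effective, and $h^0$, $h^2$ and $h^1$ of $\OO(D)$ all vanish.
\end{proof}

For a sheaf $\EE$ we call $v(\EE)=(\rk\EE,c_1(\EE))$ its \emph{class}. If $\EE$ is Ulrich of rank $r$, its Hilbert polynomial vanishes at $-1$ and $-2$ and so equals $5r(m+1)(m+2)$. By Riemann--Roch this means that $c_1(\EE).\Delta=15r$ and $\ch_2(\EE)=9r$. In particular, all Ulrich bundles have slope $15$, and their classes lie in the lattice
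$$\Gamma=\{(r,c)\in\Z\oplus\Num(Y)\mid c.\Delta=15r\},\qquad (r,c).(r',c')=c.c'-19rr'.$$
For Ulrich bundles $\FF$ and $\GG$, Riemann--Roch now gives
\begin{equation}\label{euler}
\chi(\FF,\GG)=\chi(\GG,\FF)=-v(\FF).v(\GG).
\end{equation}
The classes $a=(1,A)$ and $b=(1,B)$ satisfy
\begin{equation}\label{ab}
a^2=b^2=-1,\qquad a.b=8.
\end{equation}

\section{Stable Ulrich bundles of higher rank}\label{sec: higher}
Call a subsheaf $\Ss\subset\EE$ \emph{destabilizing} if $0<\rk\Ss<\rk\EE$ and $\mu(\Ss)\geq\mu(\EE)$, where $\mu=c_1.H/\rk$. A bundle without such subsheaves is $\mu$-stable, and in particular Gieseker stable. We begin by finding the destabilizing subsheaves of an extension.

\begin{Lem}\label{sub}
Let $0\to\FF\to\EE\to\GG\to0$ be a non-split extension of $\mu$-stable bundles of the same slope. Then every destabilizing subsheaf $\Ss\subset\EE$ has $v(\Ss)=v(\FF)$.
\end{Lem}
\begin{proof}
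Let $\Ss'=\Ss\cap\FF$ and let $\Ss''$ be the image of $\Ss$ in $\GG$. Each is zero or has slope at most $\mu(\EE)$, and since $\mu(\Ss)\geq\mu(\EE)$, each is zero or has slope exactly $\mu(\EE)$. By stability, each is therefore zero or agrees with $\FF$, respectively $\GG$, outside a finite set. As $0<\rk\Ss<\rk\EE$, exactly one of them is zero. If $\Ss'=0$, then $\Ss$ splits the extension outside a finite set, and the splitting extends to $Y$ by Hartogs' theorem. Hence $\Ss''=0$ and $v(\Ss)=v(\FF)$.
\end{proof}

We need two standard properties of Quot schemes. The relative Quot scheme of a family of sheaves on $Y$, for a fixed Hilbert polynomial, is projective over the base \cite[Theorem 2.2.4]{HL10}. The Quot scheme of a sheaf $\VV$ is smooth at a quotient $q:\VV\to\EE$ if $\Ext^1(\ker q,\EE)=0$ \cite[Proposition 2.2.8]{HL10}. We call a bundle $\EE$ \emph{unobstructed} if $\Ext^2(\EE,\EE)=0$.

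\begin{Prop}\label{sum}
Let $\FF$ and $\GG$ be unobstructed $\mu$-stable Ulrich bundles with $v(\FF)\neq v(\GG)$ and $v(\FF).v(\GG)>0$. Then there is an unobstructed $\mu$-stable Ulrich bundle of class $v(\FF)+v(\GG)$.
\end{Prop}
\begin{proof}
By \eqref{euler} there are non-split extensions
$$0\to\FF\to\EE'\to\GG\to0,\qquad 0\to\GG\to\EE''\to\FF\to0.$$
A nonzero map between $\mu$-stable bundles of the same slope is an isomorphism. Since $v(\FF)\ne v(\GG)$, we get $\Ext^2(\FF,\GG)=\Hom(\GG,\FF(K_Y))^*=0$, and likewise $\Ext^2(\GG,\FF)=0$. So the Ulrich bundle $\EE_0=\FF\oplus\GG$ is unobstructed.

\medskip
We first place $\EE_0$, $\EE'$ and $\EE''$ in one irreducible family. Take $m$ so large that $H^1(\EE_0(mH))=0$ and that there are surjections $f:\VV\to\FF$ and $g:\WW\to\GG$ from sums of copies of $\OO(-mH)$. Put $q=f\oplus g$. The outer terms of the exact sequence
$$\Ext^1(\VV\oplus\WW,\EE_0)\to\Ext^1(\ker q,\EE_0)\to\Ext^2(\EE_0,\EE_0)$$
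vanish, so $q$ is a smooth point of the Quot scheme of $\VV\oplus\WW$. It thus lies on a unique irreducible component $T$. Let $(\EE_t)_{t\in T}$ be the universal quotient.

\medskip
Let $\iota:\NN\to\WW$ be the kernel of $g$, which is a subbundle. Since $\Ext^1(\WW,\FF)=0$, the map $\Hom(\NN,\FF)\to\Ext^1(\GG,\FF)$ is onto. Hence $\EE'$ is the cokernel of $(\varphi,\iota):\NN\to\FF\oplus\WW$ for some $\varphi$. The cokernels of $(s\varphi,\iota)$ for $s\in\mathbb A^1$ form a family of vector bundles, which are quotients of $\VV\oplus\WW$ through $f\oplus\mathrm{id}$. At $s=0$ this quotient is $q$, so the whole family lies in $T$. Thus $\EE'$ occurs among the $\EE_t$, and by symmetry so does $\EE''$.

\medskip
Now consider the relative Quot schemes of $(\EE_t)_{t\in T}$, which parametrize the pairs $(t,\Ss\subset\EE_t)$. Together they have countably many connected components. On each component the class $v(\Ss)$ is constant by flatness, and the image of the component in $T$ is closed by projectivity. If a component parametrizes destabilizing subsheaves, its image cannot contain both $\EE'$ and $\EE''$, for Lemma \ref{sub} would then give
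$$v(\FF)=v(\Ss)=v(\GG).$$
So $\EE_t$ has no destabilizing subsheaf for $t$ outside countably many proper closed subsets of $T$. By semicontinuity, $\EE_t$ is an unobstructed Ulrich bundle for $t$ in an open neighborhood of $q$. Since $T$ is an irreducible variety over $\C$, a very general $t$ satisfies both conditions.
\end{proof}

We can now prove the existence theorem.

\begin{Thm}\label{existence}
Let $Y$ be an unnodal Enriques surface, polarized by $H=\Delta$, and let $r=2k+\epsilon\geq1$ with $\epsilon\in\{0,1\}$. Then $Y$ carries a $\mu$-stable Ulrich bundle of rank $r$ with $c_1=3k\Delta+\epsilon A$, at which the moduli space of stable sheaves is smooth of dimension
$$c_1^2-19r^2+1=14k^2+14k\epsilon-\epsilon+1.$$
\end{Thm}
\begin{proof}
We construct an unobstructed $\mu$-stable Ulrich bundle of class $v_r=k(a+b)+\epsilon a$ by induction on $r$. The bundles $\OO(A)$ and $\OO(B)$ are $\mu$-stable, Ulrich, and unobstructed because $H^2(\OO_Y)=0$. The first of them settles the case $r=1$. By \eqref{ab},
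\begin{align*}
v_{r+1}&=v_r+b,& v_r.b&=7k+8>0&&\text{if $r=2k+1$},\\
v_{r+1}&=v_r+a,& v_r.a&=7k>0&&\text{if $r=2k\geq2$}.
\end{align*}
In each case the two summands are different, so Proposition \ref{sum} takes us from $r$ to $r+1$. At an unobstructed stable bundle $\EE$ the moduli space is smooth of dimension $\ext^1(\EE,\EE)$ \cite[Corollary 4.5.2]{HL10}, and this equals $1-\chi(\EE,\EE)=v_r^2+1$.
\end{proof}

\begin{Cor}
The surface $Y$ has wild representation type.
\end{Cor}
\begin{proof}
A neighborhood of the point found in Theorem \ref{existence} parametrizes pairwise non-isomorphic stable Ulrich bundles. These are indecomposable and ACM, and the dimension of the neighborhood tends to infinity with $r$.
\end{proof}

\begin{Rem}
Let $H$ be any very ample divisor for which there is an Ulrich line bundle $\OO(A)$. Then $B=3H+K_Y-A$ is Ulrich by Serre duality. The number $19$ in the pairing becomes $2H^2-1$, and \eqref{ab} becomes $a^2=b^2=-1$, $a.b=\frac12H^2+3$. The same proof thus gives $\mu$-stable Ulrich bundles of every rank. Such an $A$ exists for the multiples of $\Delta$ by \cite[Theorem 2.4]{BN18}, and for all $H$ by a recent preprint of Wang and Yi \cite{WY26}.
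\end{Rem}

\section{The dimension of the moduli space}\label{sec: moduli}
In this section stability is meant in the sense of Gieseker. Ulrich bundles are semistable and their Jordan--H\"older factors are again Ulrich bundles \cite[Theorem 2.9]{CH12}. For $v=(r,c_1)$, let $M^U(v)=M^U_{H,Y}(r,c_1)$ be the open locus of Ulrich bundles of class $v$ in the moduli space of $S$-equivalence classes of semistable sheaves. Let $M^s(v)\subset M^U(v)$ be its stable part. On any smooth projective surface, the dimension of the moduli space $M$ at a stable sheaf $\EE$ satisfies
\begin{equation}\label{bounds}
\ext^1(\EE,\EE)-\ext^2(\EE,\EE)\leq\dim_{\EE}M\leq\ext^1(\EE,\EE),
\end{equation}
see \cite[Corollary 4.5.2]{HL10}. For $\EE\in M^s(v)$ the left hand side is $v^2+1$, so only an upper bound is in question. For the stable locus we use the argument of Kim \cite{Kim98}.

\begin{Lem}\label{stable locus}
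We have $\dim M^s(v)\leq\max(v^2+1,0)$, unless $v^2=0$ and $v\in2\Gamma$, in which case $\dim M^s(v)\leq2$.
\end{Lem}
\begin{proof}
For $\EE\in M^s(v)$, Serre duality and stability show that $\ext^2(\EE,\EE)$ is $1$ if $\EE\cong\EE(K_Y)$ and $0$ otherwise. By \eqref{bounds} we may assume that $v^2\geq-1$, and we need only bound the dimension of the locus $Z$ where $\EE\cong\EE(K_Y)$.

\medskip
Let $\pi:X\to Y$ be the K3 cover, with involution $\sigma$, and let $\EE\in Z$. As $\EE$ is simple, an isomorphism $\EE\to\EE(K_Y)$ can be scaled to have square $1$. It then makes $\EE$ a module over $\pi_*\OO_X=\OO_Y\oplus\OO(K_Y)$. Thus $\EE=\pi_*\GG$ and $\pi^*\EE=\GG\oplus\sigma^*\GG$ for a bundle $\GG$ of rank $r/2$. In particular $r$ and $v^2$ are even. The functor $\pi_*$ is exact and preserves Hilbert polynomials, so $\GG$ is stable with respect to $\pi^*H$. Hence $Z$ is the image under $\pi_*$ of an open subset of a moduli space of stable sheaves on $X$, and $\dim Z$ is at most the largest value of $\ext^1(\GG,\GG)$.

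\medskip
Put $c=c_1(\GG)$ and $\delta=c-\sigma^*c$. Since $\chi(\GG)=\chi(\EE)=10r$ and $4c^2=2c_1(\EE)^2+\delta^2$, Riemann--Roch on $X$ gives
$$\ext^1(\GG,\GG)=2+c^2-\frac{19}{2}r^2=2+\frac{v^2}{2}+\frac{\delta^2}{4}.$$
We have $\delta.\pi^*H=0$, so $\delta^2<0$ or $\delta=0$ by the Hodge index theorem. Therefore $\ext^1(\GG,\GG)\leq v^2+1$ unless $v^2=0$ and $\delta=0$, when it equals $2$. In that case the invariant line bundle $\det\GG$ descends to a class $\gamma$ on $Y$, and $v=2(r/2,\gamma)\in2\Gamma$.
\end{proof}

For the strictly semistable locus we pair a stable bundle with the Jordan--H\"older factors, in the spirit of the lattice arguments used for wall-crossing in \cite{BM14}. Note that $\Gamma$ has signature $(1,9)$: if $c=\frac{3r}{2}\Delta+\xi$ with $\xi.\Delta=0$, then $(r,c)^2=\frac72r^2+\xi^2$.

\begin{Thm}\label{dimension}
For each class $(r,c_1)$ of Theorem \ref{existence},
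$$\dim M^U_{H,Y}(r,c_1)=c_1^2-19r^2+1.$$
More generally, this holds for the class $v=(r,c_1)$ of any stable Ulrich bundle, provided that the right hand side is nonnegative and that $v$ is primitive if $v^2=0$.
\end{Thm}
\begin{proof}
The classes of Theorem \ref{existence} have $v^2=-1$ or $v^2>0$, so it suffices to prove the second statement. By \eqref{bounds} and Lemma \ref{stable locus}, $\dim M^s(v)=v^2+1$. The rest of $M^U(v)$ is covered by the images, under direct sum, of the countably many nonempty products $\prod M^s(w_i)$ with $v=w_1+\dots+w_\ell$ and $\ell\geq2$. Writing $d_i=\dim M^s(w_i)$, we must show that $\sum d_i\leq v^2+1$.

\medskip
Take $\EE\in M^s(v)$ and $\FF_i\in M^s(w_i)$. These are stable with the same reduced Hilbert polynomial and different ranks, so $\Hom(\EE,\FF_i)=\Hom(\FF_i,\EE(K_Y))=0$. Hence
$$n_i:=v.w_i=\ext^1(\EE,\FF_i)\geq0,\qquad \sum n_i=v^2,$$
and in particular $v^2\geq0$. We compare $d_i$ with $n_i$ by means of Lemma \ref{stable locus}.

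\medskip
Suppose that $n_i=0$. By the signature of $\Gamma$, either $w_i^2<0$, or $v^2=0$ and $w_i$ is proportional to $v$. The latter is impossible, because $v$ is then primitive and $w_i$ has smaller positive rank. So $d_i=0$.

\medskip
Suppose that $n_i>0$. If $w_i^2=0$ and $w_i\in2\Gamma$, then $d_i\leq2\leq n_i$. Otherwise $d_i\leq\max(w_i^2+1,0)$, while the signature gives $w_i^2\leq n_i^2/v^2$. Thus $d_i\leq n_i$ if $n_i<v^2$, and $d_i\leq n_i+1$ if $n_i=v^2$. The last case occurs for at most one $i$, so $\sum d_i\leq v^2+1$.
\end{proof}

\begin{Rem}
The statement of \cite[Theorem 3.2]{BN18} leaves the range of $c_1$ implicit, and some restriction is necessary. For example, $M^U(2a)$ contains $\OO(A)^{\oplus2}$, while the formula gives $-3$. Also, $w=a+(1,2E_1+E_2+E_5+E_6)$ has $w^2=0$, and $M^s(w)$ is a curve by Proposition \ref{sum} and Lemma \ref{stable locus}. Direct sums then show that $\dim M^U(kw)\geq k$, while the formula gives $1$.

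\medskip
Proposition \ref{sum} and Theorem \ref{dimension} apply to every class reached by the induction in \cite{BN18}. Indeed, that induction starts from an Ulrich line bundle, and each step requires an Ulrich line bundle pairing positively with the class already built. Adding it raises $v^2$ by at least $1$. Hence $v^2\geq r-2$, and $v^2=0$ can occur only in rank two. There $v$ is primitive, because classes of rank one have odd square.
\end{Rem}

\end{document}
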